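\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}
\title[Large gaps beyond Mueller's criterion]{Large gaps between zeros of $L$-functions beyond Mueller's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mueller's criterion detects a large gap between zeros by finding a weight under which an interval contains, on average, fewer than one zero. Assuming the Riemann Hypothesis, we show that this criterion is not sharp: the Riemann zeta-function has gaps exceeding the supremum of what it gives over all resonators of the two-sided type used for the current record. The same holds for cuspidal $L$-functions of degree $d$ satisfying the Ramanujan conjecture. For $d\geq2$ we obtain gaps of $d/(d-1)-O(d^{-3})$ times the average spacing, and we show that the Rudnick--Sarnak correlations cannot give more than $d/(d-1)$.
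\end{abstract}
\maketitle

\section{Introduction}

Let
\begin{equation*}
L(s,f)=\sum_{n\geq1}\frac{a(n)}{n^s}=\prod_p\prod_{j=1}^{d}\bigg(1-\frac{\alpha_j(p)}{p^s}\bigg)^{-1}
\end{equation*}
be the Riemann zeta-function, a primitive Dirichlet $L$-function, or the $L$-function of a unitary cuspidal automorphic representation of $\mathrm{GL}(d)$ over $\mathbb{Q}$, $d\geq2$, for which $|\alpha_j(p)|\leq1$. Holomorphic newforms give examples with $d=2$. We assume the Riemann Hypothesis (RH) for $L(s,f)$ and write its nontrivial zeros as $\tfrac12+i\gamma$. With $\gamma\leq\gamma'$ running over consecutive ordinates, put
\begin{equation*}
\lambda=\limsup_{\gamma\to\infty}\,(\gamma'-\gamma)\frac{d\log\gamma}{2\pi}.
\end{equation*}
The normalized gaps have mean $1$, and it has been expected since the work of Montgomery \textbf{\cite{M1}} that $\lambda=\infty$.

Most lower bounds for $\lambda$ rest on a criterion of Mueller \textbf{\cite{M}}. Let $\LL=d\log T$. For a function $H(t)$ concentrated on $[T,2T]$, let
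\begin{equation*}
h(H;c)=\int_{-\pi c/\LL}^{\pi c/\LL}\sum_{\gamma}|H(\gamma+\alpha)|^2d\alpha\bigg/\int_{-\infty}^{\infty}|H(t)|^2dt.
\end{equation*}
If no normalized gap exceeds $c$, the intervals $|t-\gamma|\leq\pi c/\LL$ cover the range of integration, and $h(H;c)\geq1+o(1)$. So one looks for $H$ with $h(H;c)<1$.

For $\zeta(s)$, Dirichlet polynomials were used in this way by Montgomery and Odlyzko \textbf{\cite{MO}} and by Conrey, Ghosh and Gonek \textbf{\cite{CGG}}. Inoue, Kobayashi and Toma \textbf{\cite{IKT}} proved that polynomials of length at most $T$ cannot give more than $3.022$. On the Generalized Riemann Hypothesis, choices of $H$ containing a factor $\zeta(\tfrac12+it)$ led Ng \textbf{\cite{Ng}} and Bui \textbf{\cite{B}} to $\lambda>3$ and $\lambda>3.033$. Bui and Milinovich \textbf{\cite{BM}} reached $3.18$ on RH through Wirtinger's inequality. Recently Durkan and Pearce-Crump \textbf{\cite{DP}} obtained $\lambda>3.638$ from Mueller's criterion by summing over fractions instead of integers.

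We consider all resonators of their type at once. Let
\begin{equation*}
\Phi(t)=\bigg(\frac{\sin u}{u}\bigg)^{\lfloor\log T\rfloor},\qquad u=\frac{(t-3T/2)(\log T)^4}{T},
\end{equation*}
and let $\HH(T)$ be the set of nonzero functions
\begin{equation}\label{H}
H(t)=\Phi(t)\sum_{q\in\QQ}b(q)q^{-it},\qquad\QQ=\Big\{\frac mn:\ 1\leq m\leq M,\ 1\leq n\leq N\Big\}.
\end{equation}
Here $M,N\geq1$ satisfy $MN\leq T(\log T)^{-10}$, and the complex numbers $b(q)$ are arbitrary. Ordinary Dirichlet polynomials are the case $N=1$. The limit of the criterion on this class is
\begin{equation*}
\lambda_*=\sup\Big\{c>0:\ \liminf_{T\to\infty}\inf_{H\in\HH(T)}h(H;c)<1\Big\}.
\end{equation*}
The proof of Theorem 3 of \textbf{\cite{DP}} shows that $\lambda_*>3.638$ when $d=1$. (A Gaussian replaces $\Phi$ there, which does not affect the main term \eqref{hformula}.) Our main result is that there are gaps which no choice of coefficients detects.

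\begin{theo}
Assume RH for $L(s,f)$. Then $\lambda_*$ is finite, with $\lambda_*\leq4.24$ if $d=1$, and
\begin{equation*}
\lambda>\lambda_*.
\end{equation*}
\end{theo}

For small gaps, the Montgomery--Odlyzko method was surpassed by Inoue \textbf{\cite{I}}, by Bondarenko and Heap \textbf{\cite{BH}} and in \textbf{\cite{DP}}, using statistics that are not linear in the zeros. Our argument needs only linear statistics. The inequality $h(H;c)\geq1$ discards the mass of $|H|^2$ on the overlaps of neighbouring intervals. If that mass is small, then by analyticity it stays small for nearby translates of $H$. This is incompatible with the number of zeros in a long interval. Propagating smallness in this way is an idea familiar from the Logvinenko--Sereda theorem (cf.\ \textbf{\cite{K}}).

In higher degree we can locate $\lambda_*$ quite precisely.

\begin{theo}
Assume RH for $L(s,f)$, and let $d\geq2$. Then
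\begin{equation*}
\frac{d}{d-1}\bigg(1-\frac{\pi^2}{144(d-1)^3}\bigg)\leq\lambda_*\leq\frac{d}{d-1}.
\end{equation*}
If $d=2$, then $\lambda>\lambda_*\geq1.885$.
\end{theo}

For $d=2$, Barrett, McDonald, Miller, Ryan, Turnage-Butterbaugh and Winsor \textbf{\cite{Ba}} obtained $\sqrt3$.

Rudnick and Sarnak \textbf{\cite{RS}} proved that the correlations of the zeros of $L(s,f)$ agree with those of the sine process for Fourier support in $\sum|\xi_j|<2/d$. The next theorem shows that, up to $O(d^{-3})$, Theorem 1.2 extracts all that this information says about $\lambda$. It is an analogue for large gaps of the example of Lagarias and Rodgers \textbf{\cite{LR}}. We write $\widehat\varphi(\xi)=\int\varphi(x)e^{-2\pi ix\xi}dx$.

\begin{theo}
Let $d\geq2$. There is a stationary point process $\mathcal X$ on $\mathbb R$, all of whose gaps are at most $d/(d-1)$, with the following property. If $\varphi_1,\ldots,\varphi_n$ are Schwartz functions, $\widehat\varphi_j$ is supported in $[-\beta_j,\beta_j]$ and $\sum\beta_j<2/d$, then
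\begin{equation*}
\mathbb E\prod_{j=1}^n\sum_{x\in\mathcal X}\varphi_j(x)
\end{equation*}
equals the corresponding moment for the sine process of density $1$.
\end{theo}

\begin{rem}
These results fall well short of $\lambda=\infty$. Moreover the gain $\lambda-\lambda_*$ in Theorem 1.1 comes from a compactness argument, so we obtain no new numerical value for $\zeta(s)$. For $\zeta(s)$ the new assertion is that $\lambda$ exceeds, by a fixed amount, every bound that optimizing the coefficients in \eqref{H} can give through Mueller's criterion.
\end{rem}

\section{Main lemmas}

Throughout, $f$ is fixed, RH is assumed for $L(s,f)$, and $T\to\infty$. We write $\sigma(v)=\sin(\pi v)/\pi v$. For $H\in\HH(T)$ and $z\in\mathbb C$ let
\begin{equation*}
D(H;z)=\frac{2\pi}{\LL}\sum_\gamma\Big|H\Big(\gamma+\frac{2\pi z}{\LL}\Big)\Big|^2\bigg/\int_{-\infty}^\infty|H(t)|^2dt,
\end{equation*}
so that $h(H;c)=\int_{-c/2}^{c/2}D(H;x)dx$. The first lemma holds for every choice of coefficients.

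\begin{lemm}
Fix $R,c,\mu>0$. For large $T$, and uniformly for $H\in\HH(T)$, we have
\begin{equation}\label{Dbound}
D(H;z)\leq3e^{4\pi|\Im z|}\qquad(|z|\leq R)
\end{equation}
and
\begin{equation}\label{hbound}
|h(H;c)-c|\leq\frac{\mu c}{d}+2\int_0^\infty\max\bigg(0,\frac{\sigma(v)^2}{\mu}-\mu\bigg)dv+o(1).
\end{equation}
\end{lemm}

Since $\int_0^\infty\sigma^2=\tfrac12$, the choice $\mu=\sqrt{d/c}$ gives
\begin{equation}\label{long}
|h(H;c)-c|\leq2\sqrt{c/d}+o(1).
\end{equation}
The second lemma concerns one particular resonator.

\begin{lemm}
There is $H\in\HH(T)$ such that, for each fixed $c>0$,
\begin{equation*}
h(H;c)\leq c\Big(1-\frac1d\Big)+\frac{\pi^2c^3}{144d^3}+o(1).
\end{equation*}
\end{lemm}

The last lemma has no arithmetic content. It controls the overlaps.

\begin{lemm}
Let $c_1,X,\eta>0$ and $R=X+c_1+2$. There is $C=C(c_1,X,\eta)>0$ with the following property. Let $0<c\leq c_1$, let $x_1\leq\ldots\leq x_J$ satisfy $x_{j+1}-x_j\leq c$, and let $G$ be entire. Put
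\begin{equation}\label{E}
E(x)=\sum_{j=1}^{J-1}\int_{x_{j+1}-c/2}^{x_j+c/2}|G(v+x)|^2dv.
\end{equation}
Then for $-X\leq x\leq X$,
\begin{equation*}
E(x)\leq CE(0)+\eta\sup_{|z|\leq R}\sum_{j=1}^J|G(x_j+z)|^2.
\end{equation*}
\end{lemm}

Lemmas 2.1 and 2.2 are proved in Section 4, and Lemma 2.3 in Section 5. The theorems are deduced in Sections 6 and 7.

\section{Auxiliary lemmas}

Write $-L'/L(s,f)=\sum\Lambda_f(\ell)\ell^{-s}$. Then $\Lambda_f(p)=a(p)\log p$ and $|\Lambda_f(\ell)|\leq d\Lambda(\ell)$. The letter $\ell$ always denotes a prime power. By Rankin--Selberg theory (cf.\ Section 2 of \textbf{\cite{RS}}),
\begin{equation}\label{RSprime}
\sum_{p\leq x}\frac{|a(p)|^2\log p}{p}\sim\log x.
\end{equation}
Hence, for a fixed continuous function $w$ and uniformly for $0\leq u\leq1$,
\begin{equation}\label{primesum}
\frac1\LL\sum_{\ell\leq e^{u\LL}}\frac{|\Lambda_f(\ell)|^2}{\ell\Lambda(\ell)}w\Big(\frac{\log\ell}{\LL}\Big)=\int_0^uw(v)dv+o(1).
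\end{equation}
The proper prime powers contribute $O(1/\LL)$ to the left side. We also need the elementary bound
\begin{equation}\label{divisors}
\sum_{p|n}\frac{\log p}{p}\ll\log\log T\qquad(n\leq T).
\end{equation}

We set $b(q)=0$ for $q\notin\QQ$ and write $\|b\|^2=\sum|b(q)|^2$. Let $q=m/n$ be in lowest terms, and suppose that $q$ and $\ell q$ both lie in $\QQ$. We call $(q,\ell)$ a \emph{numerator pair} if $(\ell,n)=1$, a \emph{denominator pair} if $\ell|n$, and a \emph{mixed pair} otherwise. This division, and the spacing argument in the next lemma, follow \textbf{\cite{DP}}.

\begin{lemm}
Let $H$ be as in \eqref{H} with $\|b\|=1$, and put $b_z(q)=b(q)q^{-2\pi iz/\LL}$. For fixed $R$, uniformly in $H$ and in $|z|\leq R$,
\begin{equation*}
D(H;z)=(1+o(1))\bigg(\|b_z\|^2-\frac2\LL\Re\sum_\ell\frac{\Lambda_f(\ell)}{\sqrt\ell}\sum_qb_z(q)\overline{b_z(\ell q)}\bigg)+o(1).
\end{equation*}
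\end{lemm}

\begin{proof}
Let $\alpha=2\pi z/\LL$ and $\psi(t)=H(t+\alpha)\overline{H(\bar t+\alpha)}$. This function is entire, and is non-negative on the real line. The explicit formula (cf.\ Proposition 2.1 of \textbf{\cite{RS}}) gives
\begin{equation}\label{explicit}
\sum_\gamma\psi(\gamma)=\frac1{2\pi}\int_{-\infty}^\infty\psi(t)\Omega(t)dt-\frac1\pi\Re\sum_\ell\frac{\Lambda_f(\ell)}{\sqrt\ell}\int_{-\infty}^\infty\psi(t)\ell^{-it}dt,
\end{equation}
with the extra terms $\psi(i/2)+\psi(-i/2)$ in the case of $\zeta(s)$. Here $\Omega(t)=d\log(|t|+2)+O(1)$.

For $|\Im t|\leq2$ the sum over $q$ in \eqref{H} is $O(T^3)$. If also $\Re t\notin[T+1,2T-1]$, then $|u|\geq\tfrac13(\log T)^4$ and
\begin{equation}\label{tail}
H(t)\ll T^3(2/|u|)^{\lfloor\log T\rfloor}.
\end{equation}
So the extra terms, and the part of the first integral in \eqref{explicit} outside $[T,2T]$, are $O(T^{-1})$. That integral is therefore $(\LL+O(1))\int\psi+O(T^{-1})$.

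Since $\Phi$ has exponential type at most $(\log T)^5/T$, we have
\begin{equation*}
\int_{-\infty}^\infty|\Phi(t+\alpha)|^2e^{-it\omega}dt=0\qquad\big(|\omega|>2(\log T)^5/T\big).
\end{equation*}
If $q=m/n$ and $q'=m'/n'$ lie in $\QQ$ and $k$ is a positive integer, then $kq/q'=kmn'/(nm')$ has denominator at most $MN$. Thus either $q'=kq$, or
\begin{equation*}
|\log(kq/q')|\geq\frac1{2MN}\geq\frac{(\log T)^{10}}{2T}.
\end{equation*}
It follows that for every $k\geq1$,
\begin{equation*}
\int_{-\infty}^\infty\psi(t)k^{-it}dt=W(\alpha)\sum_qb_z(q)\overline{b_z(kq)},\qquad W(\alpha)=\int_{-\infty}^\infty|\Phi(t+\alpha)|^2dt.
\end{equation*}
In particular $\int|H|^2=W(0)\gg T(\log T)^{-5}$. Plancherel's theorem gives $W(\alpha)\sim W(0)$. As $\|b_z\|\ll_R1$, the lemma follows from \eqref{explicit}.
\end{proof}

The next lemma uses a weighted Cauchy inequality, as in \textbf{\cite{CGG}} and \textbf{\cite{IKT}}.

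\begin{lemm}
Fix $\mu>0$ and a continuous function $w:[0,\infty)\to[-1,1]$. Uniformly for $\|b\|=1$,
\begin{multline*}
\frac2\LL\sum_\ell\frac{|\Lambda_f(\ell)|}{\sqrt\ell}\Big|w\Big(\frac{\log\ell}\LL\Big)\Big|\sum_q|b(q)b(\ell q)|\\
\leq\frac\mu d+2\int_0^1\max\bigg(0,\frac{w(v)^2}\mu-\mu\bigg)dv+o(1).
\end{multline*}
The mixed pairs contribute $o(1)$ to the left side.
\end{lemm}

\begin{proof}
In a mixed pair, $\ell=p^{i+j}$ with $i,j\geq1$, where $p^j$ exactly divides the denominator of $q$ and $p^i$ exactly divides the numerator of $\ell q$. Use $2|b(q)b(\ell q)|\leq|b(q)|^2+|b(\ell q)|^2$. In the first term, $q$ and $p$ determine $j$, and $\sum_{i\geq1}p^{-(i+j)/2}\ll1/p$. In the second term, $\ell q$ and $p$ determine $i$, and we sum over $j$ in the same way. By \eqref{divisors}, the mixed pairs contribute $O(\log\log T/\LL)$.

For a numerator pair, with $w=w(\log\ell/\LL)$,
\begin{equation*}
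2\frac{|\Lambda_f(\ell)w|}{\sqrt\ell}|b(q)b(\ell q)|\leq\mu\Lambda(\ell)|b(\ell q)|^2+\frac{|\Lambda_f(\ell)|^2w^2}{\mu\ell\Lambda(\ell)}|b(q)|^2.
\end{equation*}
Sum this over the numerator pairs and divide by $\LL$. Let $m/n$ be in lowest terms and $u=\log(M/m)/\LL$. By \eqref{primesum} and $\sum_{\ell|m}\Lambda(\ell)=\log m$, the coefficient of $|b(m/n)|^2$ is at most
\begin{equation*}
\frac{\mu\log m}\LL+\frac1\mu\int_0^uw(v)^2dv+o(1)=\frac{\mu\log M}\LL+\int_0^u\bigg(\frac{w(v)^2}\mu-\mu\bigg)dv+o(1).
\end{equation*}
For the denominator pairs we interchange the roles of $q$ and $\ell q$, and obtain the same bound with $n$ and $N$ in place of $m$ and $M$. Since $\log MN\leq\LL/d$, the lemma follows.
\end{proof}

\begin{lemm}
Let $g(n)=|a(n)|^2$ if $n$ is squarefree, and $g(n)=0$ otherwise. For $\phi$ continuous on $[0,1]$ we have, as $y\to\infty$,
\begin{equation*}
\sum_{m,n\leq y}\frac{g(mn)}{mn}\phi\Big(\frac{\log m}{\log y}\Big)\bigg/\sum_{m,n\leq y}\frac{g(mn)}{mn}\longrightarrow\int_0^1\phi(v)dv.
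\end{equation*}
\end{lemm}

\begin{proof}
Let $\nu_y$ be the measure on $[0,\infty)^2$ with mass $g(mn)/mn$ at $(\log m,\log n)/\log y$, for all $m,n\geq1$. Its Laplace transform at $s_1,s_2>0$ is
\begin{equation*}
Z_y(s_1,s_2)=\prod_p\bigg(1+\frac{g(p)}p\big(p^{-s_1/\log y}+p^{-s_2/\log y}\big)\bigg).
\end{equation*}
Since $g(p)\leq d^2$, we have
\begin{equation*}
\log\frac{Z_y(s_1,s_2)}{Z_y(1,1)}=\sum_{j=1}^2\sum_p\frac{g(p)}p\big(p^{-s_j/\log y}-p^{-1/\log y}\big)+o(1).
\end{equation*}
By \eqref{RSprime} and partial summation, the inner sum tends to
\begin{equation*}
\int_0^\infty(e^{-s_jv}-e^{-v})\frac{dv}v=-\log s_j.
\end{equation*}
The continuity theorem for Laplace transforms now shows that $\nu_y/Z_y(1,1)$ converges vaguely to Lebesgue measure on $[0,\infty)^2$. The boundary of $[0,1]^2$ is a null set for the limit, and the lemma follows.
\end{proof}

\section{Proofs of Lemma 2.1 and Lemma 2.2}

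We may suppose that $\|b\|=1$. Since $|\log q|\leq\LL$ on $\QQ$, we have $\|b_z\|^2\leq e^{4\pi|\Im z|}$. Apply Lemma 3.2 to $b_z/\|b_z\|$, with $w=1$ and $\mu=1$. Then Lemma 3.1 gives
\begin{equation*}
D(H;z)\leq\Big(1+\frac1d+o(1)\Big)\|b_z\|^2+o(1),
\end{equation*}
which proves \eqref{Dbound}.

For real $x$ we have $\|b_x\|=1$ and $b_x(q)\overline{b_x(\ell q)}=\ell^{2\pi ix/\LL}b(q)\overline{b(\ell q)}$. Integrating Lemma 3.1 over $|x|\leq c/2$, we get
\begin{equation}\label{hformula}
h(H;c)=c-\frac{2c}\LL\Re\sum_\ell\frac{\Lambda_f(\ell)}{\sqrt\ell}\sigma\Big(\frac{c\log\ell}\LL\Big)\sum_qb(q)\overline{b(\ell q)}+o(1).
\end{equation}
Now \eqref{hbound} follows from Lemma 3.2 with $w(v)=\sigma(cv)$. This proves Lemma 2.1.

For Lemma 2.2, take $M=N=y=T^{1/2}(\log T)^{-5}$. Put
\begin{equation*}
b(m/n)=\frac{a(m)\overline{a(n)}}{\sqrt{Umn}},\qquad U=\sum_{m,n\leq y}\frac{g(mn)}{mn},
\end{equation*}
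when $m,n\leq y$ and $mn$ is squarefree, and let $b$ vanish elsewhere. Then $\|b\|=1$.

By Lemma 3.2 we may discard the mixed pairs in \eqref{hformula}. In the remaining nonzero terms $\ell=p$ is prime. For $p\nmid mn$, the numerator pair $(m/n,p)$ and the denominator pair $(m/pn,p)$ both satisfy
\begin{equation*}
\frac{\Lambda_f(p)}{\sqrt p}b(q)\overline{b(pq)}=\frac{g(p)\log p}p\cdot\frac{g(mn)}{Umn}.
\end{equation*}
By the symmetry between $m$ and $n$, therefore,
\begin{equation*}
h(H;c)=c-\frac{4c}{U\LL}\sum_{m,n\leq y}\frac{g(mn)}{mn}\sum_{\substack{p\leq y/m\\p\nmid mn}}\frac{g(p)\log p}p\sigma\Big(\frac{c\log p}\LL\Big)+o(1).
\end{equation*}
The condition $p\nmid mn$ can be dropped by \eqref{divisors}. We evaluate the inner sum by \eqref{primesum} and the outer sum by Lemma 3.3. With $Y=c/2d$ this gives
\begin{equation*}
h(H;c)=c-4\int_0^Y\Big(1-\frac vY\Big)\sigma(v)dv+o(1).
\end{equation*}
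As $\sigma(v)\geq1-\pi^2v^2/6$, the integral is at least $Y/2-\pi^2Y^3/72$. This proves Lemma 2.2.

\section{Proof of Lemma 2.3}

For an entire function $F$, let $\|F\|^2$ be the integral of $|F|^2$ over the disc $|z|\leq R$. Put $\varepsilon=\eta/\pi R^2$. We claim that there is $C>0$ such that
\begin{equation}\label{local}
\int_I|F(v+x)|^2dv\leq C\int_I|F(v)|^2dv+\varepsilon\|F\|^2
\end{equation}
for all entire $F$, all intervals $I\subset[-c_1,c_1]$ and all $x\in[-X,X]$. The point is that $C$ does not depend on the length of $I$.

Suppose not. Then for each $k\geq1$ there are $F_k$, $I_k$ and $y_k\in[-X,X]$ with $\|F_k\|=1$ and
\begin{equation}\label{counter}
\int_{I_k}|F_k(v+y_k)|^2dv>k\int_{I_k}|F_k(v)|^2dv+\varepsilon.
\end{equation}
The mean value inequality gives $|F_k|^2\leq1/\pi$ on $|z|\leq R-1$. In particular the left side of \eqref{counter} is bounded. By Montel's theorem we may pass to a subsequence along which $F_k$ converges, uniformly on $|z|\leq R-2$, to a function $F$ holomorphic in $|z|<R-1$. We may also suppose that $y_k\to y$, and that the endpoints of $I_k$ tend to those of an interval $I$. Then \eqref{counter} yields
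\begin{equation*}
\int_I|F(v+y)|^2dv\geq\varepsilon\qquad\textrm{and}\qquad\int_I|F(v)|^2dv=0.
\end{equation*}
By the first statement, $I$ has positive length and $F$ is not identically zero. The second then contradicts the identity theorem. This proves \eqref{local}.

Apply \eqref{local} with $F(z)=G(x_j+z)$ and $I=[x_{j+1}-x_j-c/2,\,c/2]$, and sum over $j<J$. The sum of the norms $\|F\|^2$ is at most
\begin{equation*}
\pi R^2\sup_{|z|\leq R}\sum_{j=1}^J|G(x_j+z)|^2,
\end{equation*}
and Lemma 2.3 follows.

\section{Deduction of Theorem 1.1 and Theorem 1.2}

\subsection{Bounds for $\lambda_*$}

Let $d\geq2$ and $c_0=d/(d-1)$. With $\mu=1$, \eqref{hbound} gives $h(H;c)\geq c/c_0+o(1)$ for all $H\in\HH(T)$. Hence $\lambda_*\leq c_0$. On the other hand, if
\begin{equation*}
c<c_0\bigg(1-\frac{\pi^2}{144(d-1)^3}\bigg),
\end{equation*}
then $c/d<1/(d-1)$, and the main term of the bound in Lemma 2.2 is less than $1$. For $d=2$ and $c=1.885$ that main term is
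\begin{equation*}
0.9425+\frac{\pi^2(1.885)^3}{1152}=0.9998\ldots<1.
\end{equation*}
This proves the assertions about $\lambda_*$ in Theorem 1.2.

Now let $d=1$. Lemma 2.2 shows that $\lambda_*\geq2$. For the upper bound we take $\mu=\tfrac12$ in \eqref{hbound}. We have $\sigma(v)^2\leq e^{-\pi^2v^2/3}$ for $0\leq v\leq1$, and $\sigma(v)^2<\tfrac14$ for $v>1$. So the integral in \eqref{hbound} is at most
\begin{equation*}
\frac{\sqrt3}\pi\int_0^{\sqrt{\log4}}\Big(2e^{-v^2}-\frac12\Big)dv=0.558\ldots<0.56.
\end{equation*}
Thus $h(H;c)\geq c/2-1.12+o(1)$, and $\lambda_*\leq4.24$.

In every case $1<\lambda_*<\infty$.

\subsection{The strict inequality}

We first fix the constants. Let
\begin{equation*}
\kappa=\frac{\lambda_*-1}2>0,\qquad c_1=\lambda_*+1,
\end{equation*}
and choose an integer $r\geq1$ with $2\sqrt{c_1/(2r+1)}\leq\kappa$. Put
\begin{equation*}
X=rc_1,\qquad R=X+c_1+2,\qquad\eta=\frac\kappa{6e^{4\pi R}}.
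\end{equation*}
Let $C$ be the constant of Lemma 2.3, and set
\begin{equation*}
\delta=\min\Big(1,\frac\kappa{24C}\Big),\qquad c=\lambda_*+\delta.
\end{equation*}
We show that $\lambda\geq c$. Suppose instead that $\lambda<c$.

By the definition of $\lambda_*$ there is $c'\in(\lambda_*-\delta,\lambda_*]$, and a sequence $T\to\infty$ with functions $H\in\HH(T)$, such that $h(H;c')<1$. From now on $T$ runs through this sequence. By \eqref{Dbound},
\begin{equation}\label{near}
h(H;c)\leq h(H;c')+3(c-c')<1+6\delta.
\end{equation}

Let $G(z)$ be the positive multiple of $H(2\pi z/\LL)$ with $\int_{\mathbb R}|G|^2=1$. Let $x_1\leq\ldots\leq x_J$ be the numbers $\gamma\LL/2\pi$ with $T/2\leq\gamma\leq3T$, counted with multiplicity. Then
\begin{equation}\label{Dsum}
D(H;z)=\sum_{j=1}^J|G(x_j+z)|^2+o(1)\qquad(|z|\leq R).
\end{equation}
The error is the non-negative contribution of the other zeros, which is negligible by \eqref{tail}. Since $\lambda<c$, we have $x_{j+1}-x_j\leq c$ for large $T$. Define $E(x)$ by \eqref{E}.

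Each interval $[x_{j+1}-c/2,x_{j+1}+c/2]$ meets the union of the preceding ones exactly in $[x_{j+1}-c/2,x_j+c/2]$. Hence
\begin{equation*}
\sum_{j=1}^J\int_{x_j-c/2}^{x_j+c/2}|G(v+x)|^2dv=\int_{x_1-c/2}^{x_J+c/2}|G(v+x)|^2dv+E(x).
\end{equation*}
For $|x|\leq X$, the integral on the right is $1+o(1)$, again by \eqref{tail}. So \eqref{Dsum} gives
\begin{equation}\label{ED}
E(x)=\int_{x-c/2}^{x+c/2}D(H;v)dv-1+o(1)\qquad(|x|\leq X).
\end{equation}
In particular $E(0)\leq6\delta+o(1)$, by \eqref{near}. Lemma 2.3 and \eqref{Dbound} now show that
\begin{equation}\label{upper}
E(x)\leq6C\delta+3\eta e^{4\pi R}+o(1)\leq\frac{3\kappa}4+o(1)\qquad(|x|\leq X).
\end{equation}

On the other hand, we may add \eqref{ED} over the adjacent windows $x=kc$, $|k|\leq r$. By \eqref{long},
\begin{align*}
\frac1{2r+1}\sum_{|k|\leq r}E(kc)&=\frac{h(H;(2r+1)c)}{2r+1}-1+o(1)\\
&\geq c-1-2\sqrt{\frac{c}{d(2r+1)}}+o(1)\geq\kappa+o(1).
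\end{align*}
This contradicts \eqref{upper}. Therefore $\lambda\geq\lambda_*+\delta$, and the proofs of Theorem 1.1 and Theorem 1.2 are complete.

\section{Proof of Theorem 1.3}

For $\rho>0$, let $\mathcal S_\rho$ be the determinantal process with kernel $\sin(\pi\rho(x-y))/\pi(x-y)$. Let $c_0=d/(d-1)$, and let $\tau$ be uniform on $[0,c_0]$ and independent of $\mathcal S_{1/d}$. We take
\begin{equation*}
\mathcal X=(\tau+c_0\mathbb Z)\cup\mathcal S_{1/d}.
\end{equation*}
This process is stationary and has no gap longer than $c_0$. The support condition passes to subsets of $\{\varphi_1,\ldots,\varphi_n\}$, so it is enough to show that the linear statistics of $\mathcal X$ and $\mathcal S_1$ have the same joint cumulants. The first cumulants agree, because $1/c_0+1/d=1$. Let $n\geq2$. By independence, the cumulant for $\mathcal X$ is the sum of those for its two parts.

For the lattice, Poisson summation gives
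\begin{equation*}
\mathbb E\prod_{j=1}^n\sum_{x\in\tau+c_0\mathbb Z}\varphi_j(x)=c_0^{-n}\sum_{k_1+\ldots+k_n=0}\ \prod_{j=1}^n\widehat\varphi_j\Big(\frac{k_j}{c_0}\Big).
\end{equation*}
A nonzero vector $(k_j)$ in this sum has $\sum|k_j|/c_0\geq2/c_0\geq2/d$, and so contributes nothing. The moments are thus products of the means, and the cumulants of order $n\geq2$ vanish.

For $\mathcal S_\rho$ we use the standard formula for the cumulants of a determinantal process (cf.\ \textbf{\cite{So}}). If $K$ is the operator defined by the kernel, and $\varphi_S=\prod_{j\in S}\varphi_j$, then the joint cumulant is
\begin{equation}\label{cumulant}
\sum_{m=1}^n\frac{(-1)^{m-1}}m\sum_{(S_1,\ldots,S_m)}\operatorname{tr}(\varphi_{S_1}K\cdots\varphi_{S_m}K).
\end{equation}
The inner sum is over the ordered partitions of $\{1,\ldots,n\}$ into $m$ non-empty sets. Here $K$ is the projection onto an interval of frequencies of length $\rho$. So the trace equals
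\begin{equation*}
\int_{\xi_1+\ldots+\xi_n=0}\widehat\varphi_1(\xi_1)\cdots\widehat\varphi_n(\xi_n)\max(0,\rho-V)\,d\xi_1\cdots d\xi_{n-1},
\end{equation*}
where $V$ is the diameter of the set of partial sums $\sum_{j\in S_1\cup\ldots\cup S_i}\xi_j$, $1\leq i\leq m$. On the support of the integrand, $V\leq\tfrac12\sum|\xi_j|<1/d$. For $\rho\geq1/d$ the maximum is therefore $\rho-V$. The coefficient of $\rho$ in \eqref{cumulant} is then a multiple of
\begin{equation*}
\sum_{m=1}^n\frac{(-1)^{m-1}}m\#\{(S_1,\ldots,S_m)\}.
\end{equation*}
This is $n!$ times the coefficient of $x^n$ in $\log(1+(e^x-1))=x$, and it vanishes for $n\geq2$. Hence $\mathcal S_{1/d}$ and $\mathcal S_1$ have the same cumulants of order $n\geq2$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Ba} O. Barrett, B. McDonald, S. J. Miller, P. Ryan, C. L. Turnage-Butterbaugh and K. Winsor, \emph{Gaps between zeros of $\mathrm{GL}(2)$ $L$-functions}, J. Math. Anal. Appl. \textbf{429} (2015), 204--232.

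\bibitem{BH} A. Bondarenko and W. Heap, \emph{Half-sized gaps between zeros of the Riemann zeta function}, arXiv:2610.26038.

\bibitem{B} H. M. Bui, \emph{Large gaps between consecutive zeros of the Riemann zeta-function}, J. Number Theory \textbf{131} (2011), 67--95.

\bibitem{BM} H. M. Bui and M. B. Milinovich, \emph{Gaps between zeros of the Riemann zeta-function}, Q. J. Math. \textbf{69} (2018), 403--423.

\bibitem{CGG} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. \textbf{16} (1984), 421--424.

\bibitem{DP} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

\bibitem{I} S. Inoue, \emph{Small gaps between consecutive zeros of the Riemann zeta-function}, arXiv:2604.05733.

\bibitem{IKT} S. Inoue, H. Kobayashi and Y. Toma, \emph{Explicit extreme values of the argument of the Riemann zeta-function}, arXiv:2510.14309.

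\bibitem{K} O. Kovrijkine, \emph{Some results related to the Logvinenko--Sereda theorem}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3037--3047.

\bibitem{LR} J. C. Lagarias and B. Rodgers, \emph{Higher correlations and the alternative hypothesis}, Q. J. Math. \textbf{71} (2020), 257--280.

\bibitem{M1} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Topics in classical number theory (Budapest, 1981), North-Holland, 1984, 1079--1106.

\bibitem{M} J. Mueller, \emph{On the difference between consecutive zeros of the Riemann zeta function}, J. Number Theory \textbf{14} (1982), 327--331.

\bibitem{Ng} N. Ng, \emph{Large gaps between the zeros of the Riemann zeta function}, J. Number Theory \textbf{128} (2008), 509--556.

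\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{So} A. Soshnikov, \emph{The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities}, Ann. Probab. \textbf{28} (2000), 1353--1370.

\end{thebibliography}
\end{document}
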